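\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Proof of type-I intermittency and current reversal in a deterministic inertia ratchet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that type-I intermittency occurs in the inertia ratchet of Mateos, where the evidence has been numerical. For weak friction and slow, strong driving there are arbitrarily many tangent bifurcations, with currents of alternating sign. Just above each of them, almost every trajectory locks to one running orbit. At every amplitude just below, almost every trajectory has infinitely many laminar phases of length $L+O(1)$, with $L\propto\epsilon^{-1/2}$. On parameter sets of positive density there are attractors, including strange ones, whose average laminar length is $L/(k+1)+O(1)$ for any prescribed $k$, and whose current obeys a square-root law.
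\end{abstract}

\maketitle

Ratchets turn an unbiased force into directed motion, and they serve as models of molecular motors, particle separators, and superconducting rectifiers \cite{Reimann}. When the particle has inertia, transport can be chaotic even without noise. Jung, Kissner, and H\"anggi found that the current then changes sign several times as the driving amplitude grows \cite{Jung}.

Mateos linked such a reversal to a transition from chaotic to periodic motion \cite{Mateos}. Barbi and Salerno \cite{Barbi} and Kenfack, Sweetnam, and Pattanayak \cite{Kenfack} reported that this link is not universal, and the latter stressed that the computed current can depend on the initial ensemble. Son, Kim, Park, and Kim identified the transition seen by Mateos as type-I intermittency \cite{Son}. They computed a nearly tangent return map and an average laminar length $\langle l\rangle\propto\epsilon^{-1/2}$, where $\epsilon$ is the distance from threshold. All of these results are numerical.

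The exponent $-1/2$ follows from the local map of Pomeau and Manneville \cite{PM,Hirsch}. A local map cannot tell, however, whether a trajectory returns to the channel after a burst or is lost to another attractor. Rigorous global results assume a suitable geometry from the start. D\'{\i}az, Rocha, and Viana obtained strange attractors with positive parameter density near critical saddle-node cycles \cite{DRV}. Homburg and Young proved square-root laws for the frequency of bursts of unimodal maps, on parameter sets of positive density and with constants that depend on the set \cite{HY}. To our knowledge, no such global picture has been established for the ratchet equation.

In this report we establish it for the equation and potential of Refs.~\cite{Mateos,Son}, in an asymptotic range of parameters. The statements on locking and on recurrence of laminar phases hold for almost every initial condition and for all amplitudes near threshold. We also determine the coefficient in the scaling law, and show in what sense that law fails for the average.

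The particle obeys
\begin{equation}\label{eq:motion}
\ddot x+b\dot x+V'(x)=a\cos\omega t ,
\end{equation}
\begin{equation}
V(x)=C-\frac{\sin2\pi(x-x_0)+\frac14\sin4\pi(x-x_0)}{4\pi^2\delta},
\end{equation}
with constants $C$, $x_0$, and $\delta>0$. We write $\tau=2\pi/\omega$ and $\gamma=b/\omega$. The current of a trajectory is $J=\lim x(t)/t$. ``Almost every'' refers to area in the plane of initial values $(x,\dot x)$.

\medskip
\noindent\textbf{Theorem.} \emph{Let $N$ be given. For every sufficiently large $\gamma$, and all sufficiently small $\omega$ (depending on $\gamma$), there are amplitudes $a_1<\dots<a_N$ and nonzero integers $\nu_1,\dots,\nu_N$ of alternating sign with the following properties. Let $(a_c,\nu)$ be one of these pairs, $J_0=\nu/\tau$, and $\epsilon=a_c-a$. On a strip of the stroboscopic section there is a coordinate $\xi$ that evolves exactly by a one-dimensional map,}
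\begin{equation}\label{eq:F}
F(\xi)=\xi+\alpha\epsilon+\beta\xi^2+O(|\xi|^3+|\epsilon\xi|+\epsilon^2),
\end{equation}
\emph{with $\alpha,\beta>0$. Fix a small $\rho>0$, call a maximal run of periods with $|\xi|<\rho$ a laminar phase, and for $\epsilon>0$ put}
\begin{equation}
L=\pi/\sqrt{\alpha\beta\epsilon}.
\end{equation}

\emph{(i) For every small $\epsilon<0$, almost every trajectory converges, up to a shift by whole wells, to a single orbit with $x(t+\tau)=x(t)+\nu$. Hence $J=J_0$, and the current reverses at least $N-1$ times as $a$ increases.}

\emph{(ii) For every small $\epsilon>0$, almost every trajectory has infinitely many laminar phases of length $L+O(1)$. No phase is longer than $L+O(1)$, and no phase that begins at $\xi\le0$ is shorter than $L/2-O(\ln\epsilon^{-1})$.}

\emph{(iii) For each integer $k\ge0$ there are a constant $D_k>0$ and a set $E_k$ of positive lower density at $\epsilon=0^+$ such that, for $\epsilon\in E_k$, an open set of initial conditions has}
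\begin{equation}\label{eq:laws}
\langle l\rangle=\frac{L}{k+1}+O(1),\qquad \frac{J}{J_0}=1-\frac{D_k}{L}+O(\epsilon).
\end{equation}
\emph{In every neighborhood of $0$, $E_k$ has a subset of positive measure for which this open set contains a strange attractor, in the sense of a Sinai-Ruelle-Bowen (SRB) measure with a positive Lyapunov exponent.}
\medskip

The error terms may depend on $b,\omega,\rho,k$, but not on $\epsilon$. Below, $A\asymp B$ means that $|A/B|$ lies between two positive constants. Closeness of maps includes all derivatives up to a fixed high order, also with respect to the amplitude parameter.

We begin with the return map. The variable $\theta=2\pi(x-x_0)$ satisfies
\[
\ddot\theta+b\dot\theta=h(\theta)/\delta+2\pi a\cos\omega t,\quad h(\theta)=\cos\theta+\tfrac12\cos2\theta .
\]
Without $h$, a periodic solution is $A\cos s$, where $s=\omega t-\text{const}$ and $A=2\pi a/(\omega\sqrt{\omega^2+b^2})$. Write $\theta=A\cos s+y$ and $A=A_0+\Delta$, with $A_0$ a large multiple of $2\pi$ and $\Delta$ bounded. Then
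\begin{equation}\label{eq:yp}
y_s=\gamma p,\qquad p_s=-\gamma p+K\sqrt{A_0/2\pi}\;h(y+A\cos s),
\end{equation}
where $K=\sqrt{2\pi/A_0}/(\delta b\omega)$. At fixed $b,\omega,A_0$, a change of $a$ changes only $\Delta$.

We record the motion twice per period. At $s=-\pi/2$ we use $p$ and the angle $\phi=\Delta-\pi/4+y+p$ (circle 1). At $s=\pi/2$ we use $p$ and $\phi=\Delta-\pi/4-y-p$ (circle 2). Let $P$ be the half-period map of these two cylinders. Let $T$ be the map of the two circles that acts as $T_1$ from circle 1 to circle 2 and as $T_2$ back, where
\begin{align}
T_1(\phi)&=B-\phi-Kg(\phi),\nonumber\\
T_2(\phi)&=B-\phi+Kg(\phi),\label{eq:T}\\
g(\phi)&=\cos\phi+\tfrac14(\cos2\phi-\sin2\phi),\nonumber
\end{align}
and $B=2\Delta-\pi/2$. Under $T$, one period through the points $\phi_1,\phi_2$ advances $\theta$ by $K[g(\phi_1)+g(\phi_2)]$. The idea that fast passage through the turning points acts as a kick comes from work on the Hamiltonian pendulum \cite{Chirikov,Graham}. We need a dissipative version with control of derivatives.

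\medskip
\noindent\textbf{Lemma 1.} \emph{Let $K$ lie in a compact subset of $(0,\infty)$. There is a constant $C_0$ such that, for large $\gamma$ and then large $A_0$, every trajectory enters and stays in the annuli $|p|\le C_0K$. On them $P$ is arbitrarily close to $(\phi,p)\mapsto(T(\phi),0)$.}

\emph{Proof.} By Eq.~(\ref{eq:yp}), $y_s$ and $y_{ss}$ are $O(\sqrt{A_0})$ after a transient. For large $A_0$ we thus have $|\theta_{ss}|\ge A/2$ where $|\cos s|\ge2^{-1/2}$, while $|\theta_s|\ge A/2$ and $|\theta_{ss}|\le2A$ elsewhere. Van der Corput's lemma and integration by parts bound $\int h(\theta)\,ds$, over any interval of length at most $\pi$, by an absolute constant times $A_0^{-1/2}$. Integrating the equation for $p$ with its monotone weight $e^{-\gamma(s-s')}$ gives $\limsup|p|<C_0K$, with $C_0$ independent of $\gamma\ge1$.

On $[-\pi/2,\pi/2]$ define, for $m=1,2$,
\[
\Phi_m(s)=\sqrt{A_0/2\pi}\int_{-\pi/2}^{s}e^{imA_0\cos s'}ds' .
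\]
These functions are uniformly bounded. By stationary phase they tend to $0$ for $s<0$ and to $m^{-1/2}e^{-i\pi/4}$ for $s>0$. Put $z=y+\Delta\cos s$ and
\[
q=p-K\,\mathrm{Re}\sum_m m^{-1}e^{imz}\Phi_m .
\]
Then $y_s=\gamma p$ and
\[
q_s=-\gamma p-K(\gamma p-\Delta\sin s)\,\mathrm{Re}\sum_m ie^{imz}\Phi_m .
\]
This system for $(y,q)$ is smooth in $(y,q,\Delta,K)$ and grows at most linearly in $q$. It contains $A_0$ only through the bounded functions $\Phi_m$, which converge in $L^1$. By Gronwall's inequality, applied to the system and to its variational equations, the solutions converge with all derivatives.

In the limit $p_s=-\gamma p$, except for a jump $Kg(y+\Delta-\pi/4)$ of $p$ at $s=0$. On the other half period the phase $-\pi/4$ becomes $+\pi/4$, and the jump is $Kg(\Delta-y-\pi/4)$. Between jumps $y+p$ is constant. With $\eta=e^{-\pi\gamma/2}$, the limit of $P$ is therefore
\[
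(\phi,p)\mapsto\big(B-\phi\mp Kg(\phi\mp\eta p),\ \eta^2p+\eta Kg(\phi\mp\eta p)\big),
\]
with the upper signs on circle 1. Now let $\eta\to0$. $\square$
\medskip

An approximate map is not enough for statements about infinite times. Away from the critical points of $T$, the reduction can be made exact by the usual graph transform for a stable foliation \cite{HPS}.

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $\mathcal D$ be a neighborhood of the critical points of $T$. If $P$ is close enough to $(T,0)$, there are a coordinate $X(\phi,p)$ close to $\phi$ and a map $f$ close to $T$ such that $X\circ P=f(X)$ whenever $X\notin\mathcal D$.}

\emph{Proof.} Write $P=(P^1,P^2)$. Take a smooth cutoff $\chi(\phi)$ that vanishes near the critical points and equals one outside a compact subset of $\mathcal D$. Consider the equation
\[
\varsigma=\chi\,\frac{(\varsigma\circ P)\,\partial_pP^2-\partial_pP^1}{\partial_\phi P^1-(\varsigma\circ P)\,\partial_\phi P^2}.
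\]
Where $\chi=1$, it says that the line field $d\phi=\varsigma\,dp$ is invariant. The functions $\partial_pP^1$, $\partial_pP^2$, $\partial_\phi P^2$ are small, and $\partial_\phi P^1$ is bounded away from zero on the support of $\chi$. So for fixed $r$ the right side maps the unit ball of $C^{r+1}$ into a small ball, and it is a contraction in $C^0$. Its fixed point is $C^r$ and small, jointly with $\Delta$. Let $X$ be the value of $\phi$ at which the integral curve through $(\phi,p)$ meets $p=0$. On a curve with $X\notin\mathcal D$, the function $X\circ P$ is constant. Define $f$ as the value of $X\circ P$ at $p=0$. $\square$
\medskip

Next we locate the tangent bifurcations. With $t=\tan(\phi/2)$, the equation $g'=0$ becomes
\[
t^4-6t^2+8t+1=0
\]
(note that $g'(\pi)\ne0$). This polynomial has derivative $4(t-1)^2(t+2)$ and takes the values $-23$ at $t=-2$ and $4$ at $t=1$. Hence $g$ has exactly two critical points, both nondegenerate. They are not antipodal, since $g'(\phi)=g'(\phi+\pi)=0$ would require both $\sin\phi=0$ and $\sin2\phi+\cos2\phi=0$. This is where the asymmetry of the ratchet enters. For large $K$, the map $T$ has four critical points, two on each circle.

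\medskip
\noindent\textbf{Lemma 3.} \emph{For either sign there are arbitrarily large $K$, each with a value of $B$, such that the following hold.}

\emph{(a) $T$ has a cycle, with one point on each circle, at a nondegenerate tangent bifurcation. The cycle persists as $B$ increases and disappears as $B$ decreases. It advances $\theta$ by $2\pi\nu$ per period, where $\nu$ has the chosen sign.}

\emph{(b) The cycle attracts a union $I$ of two open arcs, and every critical point is eventually mapped into $I$.}

\emph{(c) Every point other than the four endpoints of $I$ is either eventually mapped into $I$ or has $|(T^n)'|>2$ for some $n$.}

\emph{Proof.} In this proof, constants do not depend on $K$. Let $c$ be the maximum point of $g$ for the positive sign and the minimum point for the negative sign, and let $\tilde c$ be the other critical point. Put $\kappa=-g''(c)$ and $\vartheta=g(\tilde c)/g(c)$. Since $g(0)=5/4$, $g(\pi)=-3/4$, and $|g|<3/2$, we have $-2\le\vartheta<0$. By Dirichlet's theorem there is a sequence $K_0\to\infty$ with
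\[
K_0g(c)\in2\pi\mathbb Z,\qquad K_0g(\tilde c)\to0 \pmod{2\pi}.
\]

(a) Put $\lambda=K_0\kappa/2$, $K=K_0+\hat K$, and $B=2c+\hat B$, with $\hat K,\hat B=O(1/K_0)$. Near $c$ use $U=\lambda(\phi-c)-\frac12$ on circle 1 and $W=-\lambda(\phi-c)-\frac12$ on circle 2. On bounded sets, Taylor expansion gives, up to $O(1/K)$,
\begin{equation}\label{eq:quad}
U\mapsto W=\mu_1-U^2,\qquad W\mapsto U=\mu_2-W^2,
\end{equation}
where $\mu_{1,2}=-\frac14+\lambda[\hat Kg(c)\mp\hat B]$. This is the familiar model of a window with two critical points \cite{Milnor}. Choose
\[
\mu_1=u^2-\frac1{4u},\qquad \mu_2=\frac1{16u^2}-u,
\]
with $u\in[0.55,0.6]$ if $\kappa>0$ and $u\in[0.4,0.45]$ if $\kappa<0$. Then $\mu_1,\mu_2<0$, and the composition $H$ of the two maps satisfies
\[
H(U)-U=-(U+u)^2\Big[(U-u)^2+\frac1{2u}\Big].
\]
There is thus a quadratic tangency at $U=-u$, $W=-1/4u$, and there $\partial_BH=\lambda(1-1/2u)>0$. The Jacobian of $(H,H')$ with respect to $(\mu_1,\mu_2)$ is $4u\neq0$. So $T$ itself has a curve of tangencies $(K(u),B(u))$, close to this one in the rescaled variables. The advance per period is a multiple of $2\pi$ within $O(1/K)$ of $2K_0g(c)$, and hence equals $2K_0g(c)$.

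(b) On each circle take the arc from the cycle point to the other nearby point with the same image. In the limit these arcs are $|U|<u$ and $|W|<1/4u$. Their union $I$ has length $\asymp1/K$. Since $\mu_1,\mu_2<0$, the set $T(I)$ lies in the negative halves of these arcs, away from their critical points. The map $T^2$ is concave on the first arc, so all of $I$ converges to the cycle. We call the side $U>-u$, $W>-1/4u$ upstream, and the other side downstream.

It remains to choose $u$ so that the two critical points near $\tilde c$ also land in $I$. Their first images are $v_\pm=B-\tilde c\mp Kg(\tilde c)+O(1/K)$. Both tend to $2c-\tilde c$, which differs from $c$ and $\tilde c$ because these are not antipodal. Differentiating along the curve of tangencies gives
\[
2\lambda\frac{dv_\pm}{du}\to-\Big(1+\frac1{8u^3}\Big)\big[2u+1\pm\vartheta(2u-1)\big].
\]
The right side does not vanish in our ranges of $u$. Along a subsequence, the second images therefore converge in $C^1$ to nonconstant rational functions $\pi_\pm(u)$. Their derivatives equal the right side above times $\pm g'(2c-\tilde c)/\kappa$. The third images $q_\pm$ satisfy
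\[
K^{-1}dq_\pm/du\to Q_\pm(u)=\mp\frac{d}{du}g(\pi_\pm(u)).
\]

The functions $Q_\pm$ are analytic on $(0,\infty)$ and not identically zero. As $u\to\infty$, the upper limit of $|Q_\pm|/u$ is $|1\pm\vartheta|$ times a common positive constant. Since $\vartheta\ne0$, we get $Q_+^2\not\equiv Q_-^2$. So there is an interior point $u_0$ of our range at which, after relabeling if necessary, $0<|Q_-|<|Q_+|$. In particular, the second images are noncritical there.

Take three consecutive values of $u$ near $u_0$ at which $q_+$ is at the center of an arc of $I$. From one to the next, $q_-$ changes by an amount that tends to a number of modulus $2\pi|Q_-/Q_+|\in(0,2\pi)$. Three points in such a progression cannot all lie in $\{c,\tilde c\}$, because they would have to alternate, making $c$ and $\tilde c$ antipodal. At one of the three values, $q_-$ is thus at a fixed positive distance from $c$ and $\tilde c$.

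On a $u$-interval of length $\asymp K^{-2}$ around this value, $q_+$ stays in the middle half of its arc. Meanwhile $T(q_-)$ moves with speed $\asymp K^2$. On a subinterval of length $\asymp K^{-2}$ it too stays at a fixed distance from $c$ and $\tilde c$. There $T^2(q_-)$ has speed $\asymp K^3$, so it winds around the circle and meets the center of an arc of $I$. We fix this $u$. The two critical orbits now reach the middle half of an arc of $I$ in three and five steps. In between they stay at a distance at least $d$ from $c$ and $\tilde c$, with $d>0$ independent of $K$.

(c) Choose $R$ so that $|T'|>10$ at distances larger than $R/K$ from $c$ and $\tilde c$. Only the two remaining regions need attention.

A point near $c$ and outside $\bar I$ is on the downstream side after at most one step, and then moves monotonically out of the region. Each of these steps has $|T'|>3/4$ by Eq.~(\ref{eq:quad}). Two consecutive downstream steps have derivative at least one, since $|T'|$ increases away from the cycle. One more step after leaving gives a total above $10(3/4)^2>2$.

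Near $\tilde c$ we use the shadowing argument of Benedicks and Carleson \cite{BC}. Consider a point at distance $\zeta$ from the critical point. As long as its earlier iterates are within $d/2$ of the critical orbit, its $j$th iterate is at distance $\asymp K^j\zeta^2$ from that orbit, and $(T^j)'\asymp K^j\zeta$. Suppose that it is not in $I$ when the critical orbit lands. Then $K^j\zeta^2\ge\text{const}/K$ for some $j$ with $2\le j\le5$ at which these estimates hold. Hence $|(T^j)'|\ge\text{const}\,K^{(j-1)/2}>2$. $\square$
\medskip

We can now specify the thresholds. Take $N$ decreasing values of $K$ from Lemma 3, with alternating signs. For each, let $A_0$ be the multiple of $2\pi$ nearest to $2\pi/(\delta b\omega K)^2$. With $b=\gamma\omega$ and $\omega\to0$, each $A_0$ tends to infinity and the actual $K$ tends to the chosen one, so Lemmas 1 and 2 apply. By the implicit function theorem, $f^2$ has a nondegenerate tangency at an amplitude
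\[
a_c\simeq\frac{\sqrt{\omega^2+b^2}}{\delta^2K^2b^2\omega}.
\]
We take $F=f^2$. The coordinate $\xi$ is $-(U+u)$, evaluated at $X$ in place of $\phi$ and shifted so that the tangency is at zero. This gives Eq.~(\ref{eq:F}), with
\begin{equation}
\alpha\beta\simeq\frac{\pi K\kappa\,(2u-1)(8u^3+1)}{2u^2\,\omega\sqrt{\omega^2+b^2}} .
\end{equation}
In both formulas the relative error tends to zero when the limits are taken in the order $\omega\to0$, $\gamma\to\infty$, $K\to\infty$.

We turn to the length of the laminar phases. From now on $K$ is fixed. The channel is an interval $|\xi|\le r_0$, so small that it and its image stay away from the critical points, and we take $\rho\le r_0$. Put $Z(\xi)=F(\xi)-\xi$. For an orbit $\xi_0,\dots,\xi_n$ that stays in the channel until its last step, put $Z_i=Z(\xi_i)$.

\medskip
\noindent\textbf{Lemma 4.} \emph{(a) If $Z_0\ne0$, then $(F^n)'(\xi_0)\asymp Z_n/Z_0$, uniformly for $F$ close to $T^2$.}

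\emph{(b) For $\epsilon>0$, passage from a compact subset of $\xi<0$ to a compact subset of $\xi>0$ takes $L+O(1)$ steps. Passage from $0$ takes $L/2+O(\ln\epsilon^{-1})$ steps.}

\emph{(c) For a passage of the first kind in $n$ steps, change $\epsilon$ by $\sigma n^{-3}$. Then $\partial\xi_n/\partial\xi_0\asymp1$ and $\partial\xi_n/\partial\sigma\asymp1$, and the derivatives of $\xi_n$ in $(\xi_0,\sigma)$ up to order four are bounded uniformly in $n$.}

\emph{Proof.} (a) The ratio $Z_{i+1}/Z_i$ is the value of $F'$ at a point between $\xi_i$ and $\xi_{i+1}$. The function $\ln F'$ is Lipschitz, and $\sum|Z_i|$ is bounded because the orbit is monotone.

(b) Here $Z\asymp\epsilon+\xi^2$ and $Z'^2=O(Z)$. Therefore
\[
\int_{\xi_i}^{\xi_{i+1}}\frac{d\xi}{Z}=1-\tfrac12\ln\frac{Z_{i+1}}{Z_i}+O(Z_i),
\]
and summation gives
\[
n=\int_{\xi_0}^{\xi_n}\frac{d\xi}{Z}+\tfrac12\ln\frac{Z_n}{Z_0}+O(1).
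\]
The minimum of $Z$ lies at $\xi=O(\epsilon)$. Measuring $t$ from it, we write $Z=Z_q+\beta_3t^3+O(t^4)$, with $Z_q=\alpha\epsilon+O(\epsilon^2)+[\beta+O(\epsilon)]t^2$. Then $1/Z=1/Z_q-\beta_3t^3/Z_q^2+O(1)$. Each side of the minimum contributes $L/2+O(1)$ through the first term. The second term is odd, so it contributes $O(1)$ for a full passage and $O(\ln\epsilon^{-1})$ for half of one.

(c) By (a), $\partial\xi_i/\partial\xi_0\asymp Z_i$ and
\[
\partial\xi_i/\partial\sigma\asymp n^{-3}Z_i\sum_{l=1}^{i}Z_l^{-1}.
\]
The full sum is $\asymp\int Z^{-2}d\xi\asymp\epsilon^{-3/2}\asymp n^3$. This proves the claims on first derivatives, and shows that all first derivatives of $\xi_i$ are $O(Z_i)$. If the same bound holds below order $m$, each derivative of order $m$ obeys
\[
\partial^m\xi_{i+1}=F'(\xi_i)\,\partial^m\xi_i+O(Z_i^2+n^{-3}).
\]
By (a) again, $\partial^m\xi_i=O\big(Z_i\sum_l(Z_l+n^{-3}/Z_l)\big)=O(Z_i)$. $\square$
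\medskip

\noindent\emph{Proof of (i) and (ii).} We first make some choices that depend only on $T$. By Lemma 4(a) there is an $r\ll r_0$ such that, near threshold, an orbit that starts in $|\xi|\le r$ and leaves the channel gains a derivative larger than $10$. Let $\mathcal N$ be a small open neighborhood of the endpoints of $I$. It is mapped into $|\xi|<r$ in at most two steps, with derivative larger than $1/2$.

By Lemma 3 and compactness, the complement of $\mathcal N$ is covered by finitely many open arcs of two kinds. On the closure of an arc of the first kind, some iterate has derivative larger than $2$ in modulus. The closure of an arc of the second kind is mapped by some iterate into $-r_0<\xi<-r'$, with a fixed $r'>0$. Let $\mathcal O$ be the union of the arcs of the second kind. It contains the critical points. Choose a small neighborhood $\mathcal D\subset\mathcal O$ of these points, away from the channel and from $\overline{T(I)}$. Finally take $\gamma$ so large and $\omega$ so small that Lemma 2 applies and these finitely many strict conditions hold for $f$ and $P$.

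Let $\epsilon>0$, and let $\Lambda$ be the set of points whose $f$-orbits avoid $\mathcal O$. It is compact and forward invariant. Each of its points has an iterate with derivative larger than $2$ in modulus. For points in $\mathcal N$ this holds because every orbit leaves the channel. By compactness, $\Lambda$ is uniformly expanding. A compact, forward invariant, uniformly expanding set of a $C^2$ circle map has measure zero unless it is the whole circle (Ref.~\cite{dMvS}, Theorem III.2.6). Applied to $f^2$, this shows that $\Lambda$ is a null set.

An orbit of $P$ whose coordinate $X$ avoids $\mathcal O$ also avoids $\mathcal D$. It therefore follows $f$ exactly and has $X\in\Lambda$. Such orbits have zero area, and so do their preimages under the diffeomorphism $P$. Thus almost every trajectory visits $\mathcal O$ infinitely often. Each visit leads to $-r_0<\xi<-r'$ and, by Lemma 4(b), to a laminar phase of length $L+O(1)$. The other bounds in (ii) follow from the same lemma and the monotonicity of $F$.

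For $\epsilon<0$, the map $F$ has a stable fixed point $\xi_-$ and an unstable one $\xi_+>\xi_-$, both in $|\xi|<r$. Add to $\mathcal O$ the open set of points of $\mathcal N$ that land in $\xi<\xi_+$. The other points of $\mathcal N$ land on the repelling point $\xi_+$ or leave the channel, so $\Lambda$ is again expanding and null. For almost every trajectory, $\xi$ therefore converges to $\xi_-$. Then $p$ converges too, because $|\partial_pP^2|<1$. By continuity the limit orbit advances $\nu$ wells per period. $\square$
\medskip

Finally we calculate the average laminar length and the current. The use of windows in which the fold returns to itself follows Refs.~\cite{DRV,HY}. For chaos we use the following case of a theorem of Wang and Young \cite{WY}. Let $\Gamma_{\hat a}(\hat x,\hat y)$ be a $C^3$ family of maps from a rectangle into its $\hat x$-side. Suppose that at $\hat a=a^*$:
\begin{itemize}
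\item $\Gamma_{\hat a}(\cdot,0)$ is unimodal, with negative Schwarzian derivative and a nondegenerate critical point;
\item the critical orbit lands on a repelling fixed point, transversally in $\hat a$;
\item $\partial_{\hat y}\Gamma\neq0$ at the critical point.
\end{itemize}
Then every family of embeddings of the rectangle into itself that is sufficiently $C^3$-close to $(\Gamma_{\hat a},0)$ has an SRB measure with a positive Lyapunov exponent, for a set of $\hat a$ of positive measure.

\medskip
\noindent\emph{Proof of (iii).} We first prescribe a burst at $\epsilon=0$. On each circle take an arc of small length, independent of $K$, that starts at the cycle point and extends downstream. Let $S$ be the union of the two arcs and $S'$ the union of their outer halves. They avoid $\mathcal D$ if $\mathcal D$ was chosen small. Each arc of $S'$ has $|f'|\asymp K$, and its image winds several times around the other circle. Hence any short arc can be pulled back into $S'$. Since $|f'|$ increases along $S$, the inverse branches that fix the cycle draw all of $S$ to the cycle.

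Let $\Sigma$ be a small arc around the critical point in the first arc of $I$. Pull it back $j\ge2$ times within $S'$, and then along $S$ until it lies in $0<\xi<\rho$. Then repeat $k$ times the following: pull back twice within $S'$, and along $S$ until the arc again lies in $0<\xi<\rho$. Read forward, this itinerary defines an iterate $G$ of $f$ from an arc in the downstream half of the channel onto $\Sigma$. It makes exactly $k$ short laminar phases on the way, and it persists for small $\epsilon$. Apart from the $j$ uniformly expanding steps, its length is bounded independently of $j$. The chain rule gives $G'\asymp M$ and $G^{(m)}=O(M^m)$ for $m\le4$, where $M\to\infty$ as $j\to\infty$.

Continue the itinerary backward into the channel forever. The derivatives of the $i$th preimage of $X\in\Sigma$, up to order four, grow at most like $C^i$, with $C$ determined by $T$. The influence of that preimage on the final value of $p$ is reduced at each step by the factor $\partial_pP^2$, and $P^2$ is as small as we wish with its derivatives. The itinerary therefore defines a graph $p=\psi(X)$ over $\Sigma$, which is $C^4$-small uniformly in $j$. By the same estimate, an orbit that follows the itinerary after $n$ steps in the channel arrives with $Y=p-\psi(X)$ tending to zero, with its derivatives, as $n\to\infty$ and $\epsilon\to0$.

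Let $\Xi(X,Y)$ be the value of $\xi$ that is reached from $\Sigma$ after a fixed number of periods, in the upstream half of the channel. Only the first step meets $\mathcal D$. Hence at $\epsilon=0$ the function $\Xi(\cdot,0)$ has a nondegenerate critical point $X_*$. At this point $\partial_Y\Xi\ne0$, since $P$ is a diffeomorphism. Both statements are uniform in $j$. The return to $\Sigma$ is given by
\[
X\mapsto G\big(F^n(\Xi(X,Y))\big).
\]
For each large $n$, the intermediate value theorem gives an $\epsilon_n$ at which $(X_*,0)$ returns to $X=X_*$. By Lemma 4(b), $L(\epsilon_n)=n+O(1)$.

Now rescale by
\[
X-X_*=\frac{c_1\hat x}{M},\quad Y=\frac{c_2\hat y}{M^2},\quad \epsilon-\epsilon_n=\frac{c_3\hat a}{M^2n^3}.
\]
By Lemma 4(c), $F^n\circ\Xi$ has bounded derivatives, and its coefficients of $(X-X_*)^2$, $Y$, and $\sigma$ are bounded away from zero. Taylor's formula then shows that, for suitable $c_i\asymp1$, the return map is
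\begin{equation}\label{eq:henon}
(\hat x,\hat y)\mapsto(\hat a-\hat x^2+\hat y,\,0)+O(1/M)+o(1)
\end{equation}
in $C^3$ on bounded sets. Here $o(1)$ refers to $n\to\infty$ at fixed $j$. We fix $j$ large and let $n$ be any large integer.

For $\hat a\in[1.5,1.6]$, the rectangle $|\hat x|\le1.8$, $|\hat y|\le0.01$ is mapped into its interior. Let $E_k$ be the union of the corresponding $\epsilon$-intervals. The $n$th interval has length $\asymp n^{-3}$ and lies where $L=n+O(1)$, so the intervals have bounded overlap. The measure of $E_k\cap(0,\epsilon)$ is thus at least a constant times $\sum_{n>L+O(1)}n^{-3}\asymp\epsilon$.

Every return to the rectangle contains one laminar phase of length $L+O(1)$ and $k$ phases of bounded length. This gives the first law in Eq.~(\ref{eq:laws}). A return lasts $n+n_0$ periods and advances $\nu(n+n_0)-m_0$ wells, with integers $n_0,m_0$ independent of $n$. This gives the second law, with $D_k=m_0/\nu$. Each period spent in $S'$ falls short of the laminar advance by a fixed fraction, because $g$ is extremal at $c$. Hence $D_k>0$ for large $j$.

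It remains to check the hypotheses of Wang and Young for $\Gamma=\hat a-\hat x^2+\hat y$. Let $a^*\approx1.544$ be the real root of $\hat a^3-2\hat a^2+2\hat a-2$. At $a^*$, the third image of $0$ is the fixed point $a^{*2}-a^*\approx0.84$, which is repelling. The root is simple, so the landing is transversal. The other hypotheses are immediate. By Eq.~(\ref{eq:henon}), each interval of $E_k$ with large $n$ contains a set of positive measure with an SRB measure. The second Lyapunov exponent is negative because the flow contracts area, so an ergodic component of this measure describes a set of initial conditions of positive area \cite{PS}. $\square$
\medskip

In conclusion, the inertia ratchet has tangent bifurcations at which almost every trajectory passes from type-I intermittency to locked transport, and the direction of this transport can be made to reverse any number of times. The law $\epsilon^{-1/2}$ holds at every small $\epsilon$ for the phases that cross the middle of the channel. For the average over all phases, it holds on sets of positive density, but with a coefficient that depends on the window. Since $k$ is arbitrary, $\langle l\rangle\epsilon^{1/2}$ has neither a common limit nor a common positive lower bound over the attractors near threshold.

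The theorem concerns small $b$ and $\omega$ with $b\gg\omega$. It does not certify the point $b=0.1$, $\omega=0.67$ studied in Refs.~\cite{Mateos,Son}, and it does not locate the zero of the current between two thresholds. Whether Eq.~(\ref{eq:laws}) extends from an open set to almost all initial conditions is also left open.

\end{document}
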